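\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\cpb}{\overline{\mathrm{cp}}}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title[Semisimplicity and Schur functors]
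{Semisimplicity and Schur functors in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a partition of $n$, and let $V$ be a non-semisimple
object of a symmetric rigid tensor category over a field $k$ such that
$\Sch_\lambda V$ is semisimple. Gelaki showed that if the
characteristic of $k$ is $0$ or exceeds $n$, the possible dimensions of
$V$ form an explicit finite set $F(\lambda)$. We determine the possible
dimensions over every field (Theorem \ref{main}). The answer is still
$F(\lambda)$, except that $0$ must be added when $\lambda$ is a hook,
other than a row or a column, whose size is the characteristic. We then
solve the finer problem in which $\dim V$ is replaced by the list of
nonzero dimensions of the composition factors of $V$. We find all such
lists explicitly in a range of characteristics containing Gelaki's
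(Theorem \ref{types}), and for exterior and symmetric powers in every
characteristic. In particular, $V$ never has more than $n$ composition
factors of nonzero dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $\ell\ge 0$. Tensor products of
finite dimensional semisimple representations of a group over $k$ are
semisimple if $\ell=0$ (Chevalley \cite{c}), or if $\ell$ is large
compared with the dimensions (Serre \cite{s2}). In the opposite
direction, Serre \cite{s1} showed that a representation $V$ is
semisimple if $\wedge^nV$ is semisimple and $\dim V\ne 2,\dots,n$ in
$k$, and proved a similar statement for $Sym^nV$. He conjectured that
both statements hold in symmetric rigid tensor categories when
$n!\ne 0$ in $k$.

Gelaki \cite[Theorem 4.3]{g} proved this conjecture, together with its
analogue for the Schur functor $\Sch_\lambda$ of any partition
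$\lambda$ of $n$. Call an object $V$ of a symmetric rigid tensor
category \emph{$\lambda$-exceptional} if $\Sch_\lambda V$ is semisimple
and $V$ is not. His theorem says that, for $\ell=0$ or $\ell>n$, the
dimensions of the $\lambda$-exceptional objects are exactly the elements
of a certain finite set $F(\lambda)$. To our knowledge this is the
strongest result of its kind so far.

The purpose of this paper is to strengthen Gelaki's theorem in two ways.
First, we remove the hypothesis on the characteristic. The theorem does
not survive unchanged: one new dimension appears for certain hooks of
size $\ell$, and we show that nothing else changes. Second, we determine
how $\dim V$ can be distributed among the composition factors of $V$.
This gives semisimplicity criteria which apply when
$\dim V\in F(\lambda)$, where the results of Serre and Gelaki give no
conclusion. For instance, their results say that a $(1^2)$-exceptional
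object has dimension $2$. We show that, over any field, it has exactly
two composition factors of nonzero dimension, both of dimension $1$ in
$k$.

The idea of recovering an extension class by a partial trace comes from
\cite{s1} and \cite{g}, and the role of content polynomials was found in
\cite{g}. Our key statement, Proposition \ref{key}, takes the place of
\cite[Proposition 4.21]{g}. The new point is that it uses no
idempotents. It says that the dimensions of the composition factors of
an exceptional object make certain explicit elements of $k[S_n]$
annihilate the Specht module of $\lambda$.

The paper is arranged as follows. Section 2 contains the facts about
extension classes that we need. In Section 3 we state the main results
and prove Proposition \ref{key}. In Section 4 we find the dimensions of
exceptional objects over every field (Theorem \ref{main}). In Section 5
we find the nonzero dimensions of their composition factors when
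$\ell=0$ or $\ell$ exceeds all hook lengths of $\lambda$ (Theorem
\ref{types}). In Section 6 we show that in every positive characteristic
the condition of Proposition \ref{key} is also sufficient for lists of
at least two nonzero dimensions (Theorem \ref{exact}), and we treat
exterior and symmetric powers completely.

As in \cite{g}, a tensor category is a rigid $k$-linear abelian monoidal
category with $\End(\unit)=k$, whose objects have finite length and
whose $\Hom$ spaces are finite dimensional.

\section{From filtrations to extension classes}

Let $\C$ be a symmetric rigid tensor category. We write $\dim X\in k$
for the categorical dimension. It is additive on short exact sequences
\cite[Proposition 4.7.5]{egno}.

\begin{lemma}\label{series}
A non-semisimple object $V$ has a composition series in which two
consecutive factors form a non-split extension.
\end{lemma}

\begin{proof}
Let $V'$ be a minimal non-semisimple sub-object of $V$. It is not the
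sum of two proper sub-objects, so it has a unique maximal sub-object
$R$, and $R\ne 0$. If $R'$ is maximal in $R$, then $V'/R'$ has length
$2$ and a unique maximal sub-object. Now refine
$R'\subset R\subset V'$ to a composition series of $V$.
\end{proof}

It is convenient to treat extension classes as morphisms. Let $\C^+$
have the objects of $\C$ and the morphism spaces
$\Hom(X,Y)\oplus\Ext(X,Y)$. Classes are composed with morphisms by
pullback and pushout, and are tensored with objects using the exactness
of $\ot$. The composition and the tensor product of two classes are
defined to be zero. The associativity and symmetry constraints are
isomorphisms between functors that are exact in each variable, so they
commute with extension classes. Thus $\C^+$ is a $k$-linear rigid
symmetric monoidal category, and partial traces are defined in it.

Let $Z\in\C$ have a finite increasing filtration $(Z_i)$. Define
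$\delta_Z\in\Ext(\gr Z,\gr Z)$ to be the sum of the classes of the
extensions
$$0\to\gr_{i-1}Z\to Z_i/Z_{i-2}\to\gr_iZ\to 0.$$
Tensor products of filtered objects carry the product filtration, so
that $\gr(Z\ot Z')=\gr Z\ot\gr Z'$, compatibly with the symmetry.

\begin{lemma}\label{delta}
1) If $f:Z\to Z'$ preserves the filtrations, then
$\delta_{Z'}\circ\gr f=\gr f\circ\delta_Z$.

2) If $Z$ is semisimple, then $\delta_Z=0$.

3) We have $\delta_{Z\ot Z'}=\delta_Z\ot id+id\ot\delta_{Z'}$.
\end{lemma}

\begin{proof}
In 1), $f$ induces morphisms between the defining extensions, and in 2)
these extensions split. For 3), we compare the two sides on the summand
$\gr_iZ\ot\gr_jZ'$. Apply 1) to the maps induced by $Z_i\to Z$ and
$Z_i\to Z_i/Z_{i-2}$, and likewise for $Z'$. This reduces us to the case
where $\gr Z$ lies in degrees $i-1,i$ and $\gr Z'$ in degrees $j-1,j$.
The target is then
$$(\gr_{i-1}Z\ot\gr_jZ')\oplus(\gr_iZ\ot\gr_{j-1}Z').$$
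By 1), applied to the projections of $Z\ot Z'$ onto $Z\ot\gr_jZ'$ and
$\gr_iZ\ot Z'$, the two components are $\delta_Z\ot id$ and
$id\ot\delta_{Z'}$.
\end{proof}

\section{From $\Sch_\lambda V$ to $V$ in arbitrary characteristic}

Fix a partition $\lambda$ of $n\ge 1$ with $p$ rows and $q$ columns. The
box in row $i$ and column $j$ is denoted by $(i,j)$. We write
$[n]=\{1,\dots,n\}$, and $N^\gamma_{\mu,\nu}$ for the
Littlewood--Richardson coefficients.

\subsection{Schur functors and Specht modules.}
Choose a tableau of shape $\lambda$, and let
$$c_\lambda:=\sum_{\pi,\tau}\operatorname{sgn}(\pi)\,\pi\tau\in\ZZ[S_n]$$
be its Young symmetrizer, where $\pi$ runs over the column group and
$\tau$ over the row group. We keep the definition of \cite{g}, which
makes sense over any field: $\Sch_\lambda V$ is the image of $c_\lambda$
on $V^{\ot n}$.

For a commutative ring $R$, the left ideal
$S^\lambda_R:=R[S_n]c_\lambda$ is the Specht module. The group
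$S^\lambda_\ZZ$ is free and $S^\lambda_R=R\ot_\ZZ S^\lambda_\ZZ$, by the
standard basis theorem \cite[\S 8]{ja}.

\begin{remark}\label{forms}
For $0<\ell\le n$ there are other versions of the Schur functor. The
object $\Sch_{(n)}V$ is a quotient of $Sym^nV$. For a group
representation $V$, we have $\Sch_{(1^n)}V\cong\wedge^nV$, the classical
Weyl module of shape $\lambda$ contains $\Sch_\lambda V$, and the
classical Schur module is dual to the Weyl module of $V^*$.
Semisimplicity passes to subquotients and duals, so our sufficient
conditions for the semisimplicity of $V$ hold for all these versions.
Our sharpness statements refer to $\Sch_\lambda$.
\end{remark}

For $K\subseteq[n]$, let $S(K)\subseteq S_n$ be the group of
permutations of $K$. For $\sigma\in S(K)$, let $N(\sigma)$ be its number
of cycles on $K$, fixed points included. For $x\in K$ and an
indeterminate $t$, set
$$\Omega_K(t):=\sum_{\sigma\in S(K)}t^{N(\sigma)}\sigma,\qquad
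J_{x,K}:=\sum_{y\in K\setminus\{x\}}(x\,y).$$
For a partition $\mu$, set
$$\cp_\mu(t):=\prod_{(i,j)\in\mu}(t+j-i),\qquad
\ct(\mu):=\sum_{(i,j)\in\mu}(j-i).$$
When $K$ and $\mu$ are nonempty, we also have the polynomials
$\Omb_K(t):=\Omega_K(t)/t$ and $\cpb_\mu(t):=\cp_\mu(t)/t$.

We use the following classical facts, due to Jucys \cite{ju}. We have
\begin{equation}\label{jucys}
\Omega_K(t)=(t+J_{x,K})\,\Omega_{K\setminus\{x\}}(t)
=\Omega_{K\setminus\{x\}}(t)\,(t+J_{x,K}),
\end{equation}
and hence the same identity for $\Omb$ when $|K|\ge 2$. On the Specht
module of $S(K)$ of shape $\mu$, the central element $\Omega_K(t)$ acts
by $\cp_\mu(t)$, and the sum of all transpositions acts by $\ct(\mu)$.

\subsection{The main results.}
We need the following notation.

\begin{itemize}
\item $F(\lambda)\subseteq k$ consists of the images of the integers
$i-j$, where $(i,j)\in\lambda$ and $i+j\ge 4$. If $\lambda$ is a
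rectangle, we also include $p$ when $p\ge 2$, and $-q$ when $q\ge 2$.
This is the set defined in \cite[\S 4.2]{g}.

\item $G(\lambda)\subseteq k$ is the set of dimensions of
$\lambda$-exceptional objects, in all symmetric rigid tensor categories
over $k$.

\item The \emph{type} of an object is the multiset of those dimensions
of its composition factors which are nonzero in $k$. The sum of the type
is the dimension of the object.
\end{itemize}

\begin{theorem}\label{main}
Let $k$ be any field and $\lambda$ any partition of $n\ge 1$. If
$\lambda$ is a hook with $p,q\ge 2$ and $n=\ell$, then
$G(\lambda)=F(\lambda)\sqcup\{0\}$. In all other cases
$G(\lambda)=F(\lambda)$.
\end{theorem}

Since $p+q\le n+1$, the next theorem covers every characteristic allowed
in \cite{g}. Under its hypothesis the integers $1-q,\dots,p-1$ are
distinct in $k$, and we identify them with their images.

\begin{theorem}\label{types}
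Assume that $\ell=0$ or $\ell\ge p+q$. Let $D$ be a finite multiset of
nonzero elements of $k$, and put $\epsilon:=\max(0,2-|D|)$. Then $D$ is
the type of a $\lambda$-exceptional object if and only if all its
elements lie in $\{1-q,\dots,p-1\}$ and the integers
$$r:=\epsilon+\sum_{d\in D,\,d>0}d,\qquad
s:=\epsilon+\sum_{d\in D,\,d<0}|d|$$
satisfy the condition
\begin{equation}\label{small}
(r+1,s+1)\in\lambda,\quad\text{or}\quad
\lambda=(q^p)\text{ and }(r,s)\in\{(p,0),(0,q)\}.
\end{equation}
\end{theorem}

In the remaining characteristics we express the answer in terms of the
Specht module. A \emph{linked cover} is a sequence $K=(K_1,\dots,K_m)$,
$m\ge 2$, of subsets with union $[n]$, such that $K_1\cap K_2$ is a
single point and all other pairs are disjoint. The sets $K_3,\dots,K_m$
may be empty. We call $(d_1,\dots,d_m)\in k^m$ \emph{$\lambda$-null} if,
for every linked cover $K$, the element
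\begin{equation}\label{w}
w_K:=\Omb_{K_2}(d_2)\,\Omb_{K_1}(d_1)\prod_{u\ge 3}\Omega_{K_u}(d_u)
\in k[S_n]
\end{equation}
annihilates $S^\lambda_k$.

\begin{theorem}\label{exact}
Let $\ell>0$, and let $D$ be a finite multiset of nonzero elements of
$k$ with $|D|\ge 2$. Then $D$ is the type of a $\lambda$-exceptional
object if and only if its elements lie in $\mathbb{F}_\ell$ and can be
ordered into a $\lambda$-null sequence.
\end{theorem}

For $0<\ell<p+q$ we do not classify the types with $|D|\le 1$, except
when $\lambda$ is a row or a column. For $d\in k$, let $\langle
d\rangle$ be the least positive integer equal to $d$ in $k$, or $\infty$
if there is none.

\begin{theorem}\label{powers}
Let $k$ be any field.

1) A $\lambda$-exceptional object has at most $n$ composition factors of
nonzero dimension.

2) Let $D$ be a finite multiset of nonzero elements of $k$, and let
$\widetilde D$ be obtained from it by adding $\max(0,2-|D|)$ zeros. Then
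$D$ is the type of a $(1^n)$-exceptional object if and only if
$\sum_{d\in\widetilde D}\langle d\rangle\le n$. It is the type of an
$(n)$-exceptional object if and only if
$\sum_{d\in\widetilde D}\langle -d\rangle\le n$.
\end{theorem}

\begin{example}
1) We have $F((2,1))=\emptyset$. So the semisimplicity of
$\Sch_{(2,1)}V$ always implies that of $V$ if $\ell\ne 3$, even for
$\ell=2$, but does not if $\ell=3$.

2) Let $\lambda=(2,2)$ and $\ell\ne 2,3$. By \cite{g}, an exceptional
object has dimension $2$, $0$ or $-2$. By Theorem \ref{types}, its type
is $\{1,1\}$, $\{1,-1\}$ or $\{-1,-1\}$.

3) Let $V$ be a representation of a group in characteristic $\ell>0$
such that $\wedge^nV$ is semisimple. Reduce the dimension of each
composition factor to its remainder in $\{0,\dots,\ell-1\}$. If these
remainders add up to more than $n$, then $V$ is semisimple. This
includes the range $n>\ell$, in which the hypothesis
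$\dim V\ne 2,\dots,n$ of Serre's theorem is never satisfied.
\end{example}

The proofs occupy Sections 4--6. We first establish the tools they
share.

\subsection{Schur functors of superspaces.}
We recall the following results of Berele--Regev \cite{br} and Sergeev
\cite{se}. For $Y=\CC^{r|s}$, the space $\Sch_\mu Y$ is nonzero if and
only if $(r+1,s+1)\notin\mu$. The nonzero $\Sch_\mu Y$ are simple,
pairwise non-isomorphic $\gl(Y)$-modules. Moreover, $Y\ot\Sch_\mu Y$
decomposes by Pieri's rule, and
\begin{equation}\label{lr}
\Sch_\gamma(Y\oplus Y')\cong\bigoplus_{\mu,\nu}
N^\gamma_{\mu,\nu}\,\Sch_\mu Y\ot\Sch_\nu Y'
\end{equation}
(see also \cite[\S 1]{d}). We write $\dim_\CC$ for the ordinary
dimension of a complex superspace, and $E_{ij}$ for the matrix units in
a homogeneous basis, ordered arbitrarily.

\begin{lemma}\label{lie}
Let $Y=\CC^{r|s}$ with $r+s\ge 2$. The following are equivalent:
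(a) $\dim_\CC\Sch_\lambda Y\le 1$; (b) $E_{12}$ and $E_{21}$ annihilate
$\Sch_\lambda Y$; (c) condition \eqref{small} holds.
\end{lemma}

\begin{proof}
Under (c), $\Sch_\lambda Y$ is zero or, up to parity, a power of the
determinant, so (a) holds. Since $E_{12}$ and $E_{21}$ act nilpotently,
(a) implies (b).

Assume (b), and that $\Sch_\lambda Y\ne 0$. The annihilator of
$\Sch_\lambda Y$ is an ideal of $\gl(Y)$. It contains
$E_{1j}=[E_{12},E_{2j}]$ and $E_{j1}=[E_{j2},E_{21}]$ for $j\ge 3$,
hence all $E_{ij}$ with $i\ne j$, and hence all $[E_{ij},E_{ji}]$. So a
weight $(n_i)$ of $\Sch_\lambda Y$ satisfies $n_i=n_j$ when $i,j$ have
the same parity, and $n_i=-n_j$ otherwise. The $n_i$ are nonnegative
with sum $n>0$. Therefore $Y$ is purely even or purely odd, and all
$n_i$ are equal. The highest weight is $\lambda$ in the first case and
its conjugate in the second, which gives (c).
\end{proof}

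The next lemma is a variant of the examples in \cite[\S 5.1]{g}.

\begin{lemma}\label{flag}
Let $(r_1,s_1),\dots,(r_m,s_m)$, $m\ge 2$, be nonzero pairs of
nonnegative integers whose sum $(r,s)$ satisfies \eqref{small}. Then
over any field $k$ there is a $\lambda$-exceptional object whose
composition factors have dimensions $r_u-s_u$, $1\le u\le m$.
\end{lemma}

\begin{proof}
Choose a flag in $V:=k^{r|s}$ with successive quotients $k^{r_u|s_u}$,
and regard $V$ as a module over the Lie superalgebra of all
endomorphisms preserving the flag. If $\ell=2$, forget the parity and
use the ordinary Lie algebra. The only submodules of $V$ are the members
of the flag, so $V$ is not semisimple and has the required factors. The
matrix of $c_\lambda$ on $V^{\ot n}$ is the reduction of its matrix on
$(\ZZ^{r|s})^{\ot n}$, which has rank at most $1$ by Lemma \ref{lie}.
Hence $\Sch_\lambda V$ is zero or simple.
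\end{proof}

\subsection{The annihilator of the Specht module.}

\begin{proposition}\label{key}
Let $V\in\C$ have a filtration whose successive quotients are, in some
order, $X_1,\dots,X_m$. Suppose that $X_1$ lies immediately below $X_2$,
and that the resulting class $e\in\Ext(X_2,X_1)$ is nonzero. If
$\Sch_\lambda V$ is semisimple, then $(\dim X_1,\dots,\dim X_m)$ is
$\lambda$-null.
\end{proposition}

\begin{proof}
Put $d_u:=\dim X_u$ and $T:=V^{\ot n}$. Let $\mathcal I$ be the
two-sided ideal of $k[S_n]$ generated by $c_\lambda$, and write
$z(\sigma)$ for the coefficient of $\sigma$ in $z\in k[S_n]$.

Give $\Sch_\lambda V\subseteq T$ the induced filtration. Then
$c_\lambda:T\to T$ factors through filtered maps
$T\to\Sch_\lambda V\to T$. By Lemma \ref{delta},
$\delta_T\circ c_\lambda=0$ on $\gr T$, and $\delta_T$ commutes with
$S_n$. Hence
\begin{equation}\label{kill}
\delta_T\circ z=0\quad\text{for all }z\in\mathcal I.
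\end{equation}

The object $\gr T$ is the direct sum of the objects
$X_\kappa:=X_{\kappa(1)}\ot\cdots\ot X_{\kappa(n)}$ over all maps
$\kappa:[n]\to[m]$, and $\sigma\in S_n$ maps $X_\kappa$ to
$X_{\kappa\sigma^{-1}}$. Fix a linked cover $K$, with
$K_1\cap K_2=\{x\}$. Let $\kappa$ and $\kappa'$ both equal $u$ on
$K_u\setminus\{x\}$ for every $u$, and set $\kappa(x)=2$,
$\kappa'(x)=1$.

We compute the component $X_\kappa\to X_{\kappa'}$ of
$\delta_T\circ\sigma$ in $\C^+$. By Lemma \ref{delta}, $\delta_T$ is the
sum, over $y\in[n]$, of $\delta_V$ applied in position $y$. Now
$\kappa'$ takes the value $1$ once more, and the value $2$ once less,
than $\kappa\sigma^{-1}$. So the component vanishes unless
$\kappa\sigma^{-1}$ is obtained from $\kappa'$ by changing the value at
one point $y\in K_1$ to $2$. In that case the component is
$e_y\circ\sigma$, where $e_y$ denotes $e$ applied in position $y$. For a
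given $y$, these $\sigma$ form the coset
$(x\,y)\operatorname{Stab}(\kappa)$, where $(x\,x)=1$. As $y$ varies, we
obtain exactly the products
$$\sigma=\alpha\beta\rho,\qquad \alpha\in S(K_1),\quad\beta\in S(K_2),
\quad\rho=\rho_3\cdots\rho_m,\quad\rho_u\in S(K_u).$$
The factorization is unique and $y=\alpha(x)$, so that
$e_y\circ\alpha=\alpha\circ e_x$. Thus the component of
$\delta_T\circ z$ is
\begin{equation}\label{comp}
\sum_{\alpha,\beta,\rho}z(\alpha\beta\rho)\;
\alpha\circ e_x\circ\beta\rho.
\end{equation}

Take the partial trace of \eqref{comp} in $\C^+$ over all positions
other than $x$. The trace of a permutation $\sigma$ of the factors of a
tensor power of $X$, taken over all factors but one, is
$(\dim X)^{N(\sigma)-1}id_X$ \cite[Proposition 4.10]{g}; the proof there
is valid in every characteristic. Since $\alpha$, $\beta$ and $\rho$
involve disjoint sets of traced positions, their traces can be taken
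separately. The result is $e$ multiplied by the scalar
\begin{equation}\label{pair}
\sum_{\alpha,\beta,\rho}z(\alpha\beta\rho)\,
d_1^{N(\alpha)-1}d_2^{N(\beta)-1}\prod_{u\ge 3}d_u^{N(\rho_u)}
=(w_Kz)(1).
\end{equation}
The equality holds because
$(\alpha\beta\rho)^{-1}=\beta^{-1}\alpha^{-1}\rho^{-1}$ and inversion
preserves the number of cycles.

Since $e\ne 0$, \eqref{kill} gives $(w_Kz)(1)=0$ for all
$z\in\mathcal I$. Replacing $z$ by $z\sigma^{-1}$ shows that every
coefficient of $w_Kz$ vanishes. So $w_K$ annihilates $\mathcal I$, which
contains $S^\lambda_k$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The listed dimensions occur.}
Let $(i,j)\in\lambda$ with $i+j\ge 4$. The pair $(r,s)=(i-1,j-1)$
satisfies \eqref{small} and is a sum of two nonzero pairs, so
$i-j\in G(\lambda)$ by Lemma \ref{flag}. For a rectangle, use in
addition $(p,0)$ if $p\ge 2$ and $(0,q)$ if $q\ge 2$. Thus
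$F(\lambda)\subseteq G(\lambda)$.

Now let $\lambda$ be a hook with $p,q\ge 2$ and $n=\ell$. Then $\ell$ is
odd, and $0\notin F(\lambda)$ since $p,q<\ell$. Let $V=k^{1|1}$, and
grade $M:=\Sch_\lambda V$ by the number of odd tensor factors. By
\eqref{lr}, $\Sch_\lambda\CC^{1|1}$ consists of two lines, in degrees
$p-1$ and $p$. Ranks do not increase under reduction modulo $\ell$, so
$M=M_{p-1}\oplus M_p$, where each summand is zero or a line.

Let $\xi$ and $\eta$ be the odd matrix units of $\gl(V)$ that raise and
lower the degree. On $V^{\ot n}$ we have $\xi\eta+\eta\xi=n=0$. If both
acted nontrivially on $M$, then $\xi\eta+\eta\xi$ would be nonzero on
$M_{p-1}$. So one of them annihilates $M$. Using that one, view $V$ as
an object of the symmetric tensor category of finite dimensional
superspaces with an odd operator of square zero. An object of this
category is semisimple exactly when its operator vanishes. Hence $V$ is
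$\lambda$-exceptional, and $\dim V=0$.

\subsection{No other dimension occurs.}
Fix $x\in[n]$ and put $J:=J_{x,[n]}$. Let $L(\sigma)$ be the length of
the cycle of $\sigma$ through $x$, and set
$$\Theta(t):=\sum_{\sigma\in S_n}L(\sigma)\,t^{N(\sigma)-1}\sigma
\in\ZZ[t][S_n].$$

\begin{lemma}\label{theta}
1) If $(a,b)$ is $\lambda$-null, then $\Theta(a+b)$ annihilates
$S^\lambda_k$.

2) We have $t(t^2-1)\,\Theta(t)=\Omega_{[n]}(t)\,(t^2+tJ-n)$.
\end{lemma}

\begin{proof}
1) We show that $\Theta(a+b)$ is the sum of the elements
$\Omb_{K_2}(b)\Omb_{K_1}(a)$ over all linked covers $(K_1,K_2)$ with
common point $x$. Let $\sigma=\beta\alpha$ with $\alpha\in S(K_1)$ and
$\beta\in S(K_2)$. Starting from $x$, the permutation $\sigma$ runs
first through the other points of the $\alpha$-cycle of $x$, and then
through those of the $\beta$-cycle of $x$. Its remaining cycles are
those of $\alpha$ and $\beta$. So, to obtain a given $\sigma$, we cut its
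cycle through $x$ in one of $L(\sigma)$ ways, and assign each other
cycle to $K_1$, with weight $a$, or to $K_2$, with weight $b$. The total
coefficient is $L(\sigma)(a+b)^{N(\sigma)-1}$.

2) Write $N=N(\sigma)$ and $L=L(\sigma)$. The permutation
$\sigma\cdot(x\,y)$ has $N+1$ cycles for the $L-1$ points $y\ne x$ on
the cycle of $x$, and $N-1$ cycles for the other $n-L$ points. So the
coefficient of $\sigma$ on the right is
$$t^{N+2}+(L-1)t^{N+2}+(n-L)t^N-nt^N=L\,t^{N}(t^2-1).\qedhere$$
\end{proof}

The following is a special case of a theorem of Ellers and Murray
\cite[\S 2]{em}. We include the short argument.

\begin{lemma}\label{nonscalar}
If $\lambda$ is not a rectangle, then $J$ does not act on $S^\lambda_k$
by a scalar.
\end{lemma}

\begin{proof}
Realize $S^\lambda_k$ in the permutation module on tabloids. Take a
tableau with $x$ in the box $(p,1)$, let $y$ be its entry in $(1,q)$,
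and let $v$ be its polytabloid. Since $(p,q)\notin\lambda$, no tabloid
occurring in $v$ has $y$ in row $p$. The same holds for $(x\,y')v$ with
$y'\ne y$. But a tabloid with $y$ in row $p$ occurs in $(x\,y)v$ with
coefficient $1$. Hence $Jv\notin kv$.
\end{proof}

Let $V$ be $\lambda$-exceptional of dimension $d$, and choose a
non-split exact sequence $0\to A\to V\to B\to 0$. By Proposition
\ref{key} and Lemma \ref{theta}, $\Theta(d)$ annihilates $S^\lambda_k$.
On the other hand, on the free $\ZZ[t]$-module $S^\lambda_{\ZZ[t]}$ we
have
\begin{equation}\label{thetaspecht}
t(t^2-1)\,\Theta(t)=\cp_\lambda(t)\,(t^2+tJ-n).
\end{equation}
We cancel $t(t^2-1)$ over $\ZZ[t]$, and only then specialize $t$ to $d$.

\subsubsection{\textbf{The rectangle case.}}
By the branching rule, $S^\lambda_{\mathbb Q}$ restricts to
$S([n]\setminus\{x\})$ as the simple module whose shape is $\lambda$
without the box $(p,q)$. The element $J$ is the difference of the sums
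of transpositions of the two groups, so it acts by $q-p$. As $n=pq$, the
element $\Theta(t)$ acts by
$$\frac{\cp_\lambda(t)\,(t-p)(t+q)}{t(t-1)(t+1)}.$$
Here $t$ cancels the factor of the box $(1,1)$. The factor $t-1$ cancels
that of $(2,1)$ if $p\ge 2$, and cancels $t-p$ if $p=1$. The same
happens for $t+1$, with $(1,2)$ and $t+q$. What remains is a product of
factors $t-f$ with $f\in F(\lambda)$. It vanishes at $d$, so
$d\in F(\lambda)$.

\subsubsection{\textbf{The non-rectangle case.}}
Now $p,q\ge 2$, and \eqref{thetaspecht} shows that $\Theta(d)$ acts on
$S^\lambda_k$ by
$$(d^2+dJ-n)\prod_{(i,j)\in\lambda,\ i+j\ge 4}(d+j-i).$$
Suppose that $d\notin F(\lambda)$. Then $d^2+dJ-n$ acts by zero, and
Lemma \ref{nonscalar} gives $d=0$ and $n=0$ in $k$. In particular
$\ell>0$. Since $0\notin F(\lambda)$, none of the boxes $(2,2)$,
$(\ell+1,1)$, $(1,\ell+1)$ lies in $\lambda$. So $\lambda$ is a hook
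with $n=p+q-1<2\ell$, and therefore $n=\ell$. This proves Theorem
\ref{main}. \qed

\section{The proof of Theorem \ref{types}}

\subsection{The listed types occur.}
Apply Lemma \ref{flag} to the pairs $(d,0)$ for the positive $d\in D$,
the pairs $(0,|d|)$ for the negative $d\in D$, and $\epsilon$ copies of
$(1,1)$.

\subsection{No other type occurs.}
Let $V$ be $\lambda$-exceptional of type $D$. By Lemma \ref{series} and
Proposition \ref{key}, the dimensions of all its composition factors can
be ordered into a $\lambda$-null sequence $(d_1,\dots,d_m)$. Put
$a:=d_1$ and $b:=d_2$.

Call a nonempty partition $\gamma$ \emph{admissible} if there are
partitions $\gamma^3,\dots,\gamma^m$, possibly empty, such that
$\cp_{\gamma^u}(d_u)\ne 0$ for all $u\ge 3$, and
$S^\gamma_{\mathbb Q}\boxtimes S^{\gamma^3}_{\mathbb Q}\boxtimes\cdots
\boxtimes S^{\gamma^m}_{\mathbb Q}$ occurs in the restriction of
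$S^\lambda_{\mathbb Q}$ to a Young subgroup.

\begin{lemma}\label{num}
Let $\gamma$ be admissible. Then the following hold in $k$.

1) $\cpb_\gamma(a)=\cpb_\gamma(b)=0$.

2) Let $\mu,\nu$ be nonempty partitions with $N^\gamma_{\mu,\nu}>0$ and
$\cpb_\mu(a)\,\cpb_\nu(b)\ne 0$. Then
$$|\mu|\,b=|\nu|\,a=\ct(\mu)+\ct(\nu)-\ct(\gamma).$$
\end{lemma}

\begin{proof}
Let $[n]=H\sqcup K_3\sqcup\cdots\sqcup K_m$ define the Young subgroup.
Choose a nonzero $v\in S^\lambda_{\mathbb Q}$ in the isotypic component
of shape $(\gamma,\gamma^3,\dots,\gamma^m)$, and scale it to be a
primitive vector of $S^\lambda_\ZZ$. Its image $\bar v\in S^\lambda_k$
is nonzero, and $\prod_{u\ge 3}\Omega_{K_u}(d_u)$ multiplies $\bar v$ by
a nonzero scalar. Applying $w_K$ to $\bar v$, with $(K_1,K_2)=(H,\{x\})$
or $(\{x\},H)$ for some $x\in H$, gives 1).

For 2), write $H=I\sqcup I'$ with $|I|=|\mu|$. We may choose $v$ to be
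also isotypic of shape $(\mu,\nu)$ for $S(I)\times S(I')$. Take $x\in I$
and $(K_1,K_2)=(I,I'\cup\{x\})$. By \eqref{jucys},
$$w_K=\Bigl(b+\sum_{y\in I'}(x\,y)\Bigr)\,\Omb_{I'}(b)\,\Omb_I(a)
\prod_{u\ge 3}\Omega_{K_u}(d_u).$$
Every factor but the first multiplies $\bar v$ by a nonzero scalar, so
the first annihilates $\bar v$. The element
$\sum_{x\in I,\,y\in I'}(x\,y)$ multiplies $v$ by
$\ct(\gamma)-\ct(\mu)-\ct(\nu)$. Summing over $x\in I$ therefore gives
the formula for $|\mu|b$.

For $x\in I'$ and $(K_1,K_2)=(I\cup\{x\},I')$, we have instead
$$w_K=\Omb_{I'}(b)\,\Omb_I(a)\,\Bigl(a+\sum_{y\in I}(x\,y)\Bigr)
\prod_{u\ge 3}\Omega_{K_u}(d_u).$$
Summing over $x\in I'$ and applying the result to $\bar v$ gives the
formula for $|\nu|a$.
\end{proof}

\subsubsection{\textbf{Reduction to two factors.}}
The partition $\lambda$ is admissible, so $a,b\in\{1-q,\dots,p-1\}$ by
Lemma \ref{num}. Suppose that some $d_u$ with $u\ge 3$ were outside this
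set. Taking for $\gamma^u$ the diagram $\lambda$ with one corner
removed, we would find that $(1)$ is admissible. This is impossible,
since $\cpb_{(1)}=1$. From now on we regard all $d_u$ as integers in
$\{1-q,\dots,p-1\}$.

Define complex superspaces
$$Y_u:=\begin{cases}
\CC^{d_u|0}&\text{if }d_u>0,\\
\CC^{0|-d_u}&\text{if }d_u<0,\\
\CC^{1|1}&\text{if }d_u=0\text{ and }u\le 2,\\
0&\text{if }d_u=0\text{ and }u\ge 3.
\end{cases}$$
For $(i,j)\in\lambda$, the integer $d_u+j-i$ vanishes in $k$ only if it
is zero. Hence, for nonempty $\mu\subseteq\lambda$,
\begin{equation}\label{dict}
\Sch_\mu Y_u\ne 0\iff
\begin{cases}
\cpb_\mu(d_u)\ne 0\text{ in }k&\text{if }u\le 2,\\
\cp_\mu(d_u)\ne 0\text{ in }k&\text{if }u\ge 3.
\end{cases}
\end{equation}

Put $Y:=\bigoplus_uY_u$. At least $\epsilon$ of the numbers $a,b$ are
zero, so $\CC^{r|s}$ is a direct summand of $Y$. By Lemma \ref{lie}, it
suffices to prove that $\dim_\CC\Sch_\lambda Y\le 1$.

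Suppose not. Choose the first basis vector in $Y_1$ and the second in
$Y_2$. By Lemma \ref{lie} and \eqref{lr}, $E_{12}$ or $E_{21}$ acts
nontrivially on some summand
$\Sch_\gamma(Y_1\oplus Y_2)\ot\bigotimes_{u\ge 3}\Sch_{\gamma^u}Y_u$ of
$\Sch_\lambda Y$. Then $\gamma\subseteq\lambda$ is admissible by
\eqref{dict}, and
$$M:=\Sch_\gamma(Y_1\oplus Y_2)\quad\text{satisfies}\quad\dim_\CC M>1.$$

We shall show that this contradicts the conclusions of Lemma \ref{num}.
Those conclusions, the equivalence \eqref{dict} and the inequality
$\dim_\CC M>1$ are all preserved if we exchange $a$ and $b$. They are
also preserved if we conjugate all partitions, change the signs of $a$
and $b$, and reverse parities. So there are two cases to consider.

\subsubsection{\textbf{The case $a>0$.}}
By Lemma \ref{num} and \eqref{dict},
$\Sch_\gamma Y_1=\Sch_\gamma Y_2=0$. In particular, $\gamma$ has more
than $a$ rows. Let $\mu$ consist of its first $a$ rows and $\nu$ of the
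remaining ones. Write $Y_2=\CC^{r'|s'}$. Since $M\ne 0$, we have
$(a+r'+1,s'+1)\notin\gamma$, that is, $\Sch_\nu Y_2\ne 0$. Every
subdiagram of $\gamma$ with at most $a$ rows lies in $\mu$. So, by
\eqref{lr}, the part of $M$ of highest degree in $Y_1$ is
$$M_0=\Sch_\mu Y_1\ot\Sch_\nu Y_2\ne 0.$$

The block $Y_1\ot Y_2^*$ of $\gl(Y_1\oplus Y_2)$ annihilates $M_0$. If
the block $Y_2\ot Y_1^*$ did too, then $M_0$ would be a submodule, hence
equal to $M$, and Lemma \ref{lie} would give $\dim_\CC M\le 1$. So there
is a nonzero $\gl(Y_1)\oplus\gl(Y_2)$-map from $Y_2\ot Y_1^*\ot M_0$ to
a summand $\Sch_{\tilde\mu}Y_1\ot\Sch_{\tilde\nu}Y_2$ of $M$. By
adjunction we get a nonzero map
$$\Sch_\mu Y_1\ot(Y_2\ot\Sch_\nu Y_2)\to
(Y_1\ot\Sch_{\tilde\mu}Y_1)\ot\Sch_{\tilde\nu}Y_2.$$
By Pieri's rule, $\tilde\mu$ is $\mu$ with a box $(i,j)$ removed, and
$\tilde\nu$ is $\nu$ with a box $(i',j')$ added. The partition
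$\tilde\mu$ is nonempty, because $\Sch_\gamma Y_2=0$.

By \eqref{dict}, part 2) of Lemma \ref{num} applies to both $(\mu,\nu)$
and $(\tilde\mu,\tilde\nu)$. Subtracting the formulas for $|\nu|a$ and
$|\tilde\nu|a$, we find that the integer
$$h:=a+(j-i)-(j'-i')=(a-i)+(j+1-j')+(i'-1)$$
is zero in $k$. The three summands on the right are nonnegative, since
$j'\le\nu_1+1\le\gamma_i+1=j+1$. If they all vanished, we would have
$\nu_1=j$ and $\tilde\nu_1=j+1$. But then $\gamma/\tilde\mu$ would lie
in the first $j$ columns, contradicting
$N^\gamma_{\tilde\mu,\tilde\nu}>0$. So $h>0$.

Finally, $a+i'-i$ is at most the number of rows of $\gamma$, and $j-j'$
is less than its number of columns. Thus $0<h<p+q$, so $h\ne 0$ in $k$,
a contradiction.

\subsubsection{\textbf{The case $a=b=0$.}}
Here $(3,3)\notin\gamma$ because $M\ne 0$, and $(2,2)\in\gamma$ by Lemma
\ref{num} and \eqref{dict}. Let $\gamma'_1,\gamma'_2$ be the lengths of
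the first two columns of $\gamma$, and consider the hooks
$$\mu:=(\gamma_1-1,1^{\gamma'_1-1}),\qquad
\nu:=(\gamma_2-1,1^{\gamma'_2-1}).$$
Fill $\gamma/\mu$ as follows. Put $1$ in the box $(1,\gamma_1)$. In the
second row, put $2$ in the last box and $1$ in the others. Put $i$ in
the box $(i,2)$ for $3\le i\le\gamma'_2$. This is a
Littlewood--Richardson tableau of weight $\nu$, so
$N^\gamma_{\mu,\nu}>0$. By Lemma \ref{num} and \eqref{dict},
$\ct(\gamma)-\ct(\mu)-\ct(\nu)=0$ in $k$.

The diagram $\gamma$ is the union of its two diagonal hooks. The shape
$\mu$ is the outer hook with a box of content $\gamma_1-1$ removed, and
$\nu$ is the inner hook with a box of content $1-\gamma'_2$ added. Hence
$$\ct(\gamma)-\ct(\mu)-\ct(\nu)=\gamma_1+\gamma'_2-2.$$
This integer lies strictly between $0$ and $p+q$, so it is nonzero in
$k$. This contradiction proves Theorem \ref{types}. \qed

\section{The proofs of Theorems \ref{exact} and \ref{powers}}

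\subsection{From a null sequence to an exceptional object.}
Let $\ell>0$, and let $(d_1,\dots,d_m)$ be a $\lambda$-null sequence of
nonzero elements of $\mathbb F_\ell$.

A morphism $f$ is \emph{negligible} if $fg$ has trace zero for every $g$
in the opposite direction. The quotient of a symmetric rigid tensor
category by its negligible morphisms is, after idempotent completion, a
semisimple symmetric rigid tensor category (\cite{ak}; see also
\cite[\S 2]{eo}). Let $\mathcal S$ be this quotient for the category of
representations of the group scheme $\prod_uGL_{\langle d_u\rangle}$
over $k$. Let $X_u\in\mathcal S$ be the image of the standard
representation of the $u$-th factor. It is simple, of dimension $d_u$.

Over any field, the endomorphisms of a tensor power of the standard
representation are spanned by permutations \cite{dp}. The trace of
$f\in k[S_j]$ on $X_u^{\ot j}$ is the coefficient of $1$ in
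$f\,\Omega_{[j]}(d_u)$, and $\Omega_{[j]}(d_u)$ is central. Therefore
\begin{equation}\label{negl}
f\,\Omega_{[j]}(d_u)=0\ \Longrightarrow\
f\text{ acts by zero on }X_u^{\ot j}\in\mathcal S.
\end{equation}

Put $U:=X_1\ot X_2^*$. Let $\C$ be the category of pairs $(Z,\zeta)$
with $Z\in\mathcal S$ and $\zeta:U\ot Z\to Z$. Let $\zeta$ act on tensor
products by the Leibniz rule, and on duals by minus the transpose. Then
$\C$ is a symmetric rigid tensor category. Let $V:=\bigoplus_uX_u$,
where the only nonzero component of $\zeta$ is the evaluation
$U\ot X_2\to X_1$. The composition factors of $V$ are the objects
$(X_u,0)$, and $V$ is not semisimple because $\zeta\ne 0$. Since
$\mathcal S$ is semisimple, it remains to prove that $\zeta$ vanishes on
$\Sch_\lambda V$.

With the notation of Proposition \ref{key}, we show that every component
$U\ot X_\kappa\to X_{\kappa'}$ of $\zeta\circ(id_U\ot z)$ vanishes for
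$z\in\mathcal I$. This is clear unless the multiset of values of
$\kappa'$ is obtained from that of $\kappa$ by replacing one $2$ by $1$.
In that case, after multiplying $z$ by a permutation, we may assume that
$\kappa,\kappa'$ come from a linked cover $K$. As in \eqref{comp}, the
component is
$$\sum_{\alpha,\beta,\rho}z(\alpha\beta\rho)\;
\alpha\circ\zeta_x\circ(id_U\ot\beta\rho).$$
This is the image, under a linear map, of the tensor
$$\hat z:=\sum z(\alpha\beta\rho)\,
\alpha\ot\beta\ot\rho_3\ot\cdots\ot\rho_m\in\bigotimes_uk[S(K_u)].$$
By \eqref{negl}, that linear map kills every pure tensor in which some
factor annihilates the corresponding $\Omega_{K_u}(d_u)$. Such tensors
span the annihilator of $\widehat\Omega:=\bigotimes_u\Omega_{K_u}(d_u)$.
So it suffices to check that $\hat z\,\widehat\Omega=0$.

To compute the coefficient of $(\alpha_0,\beta_0,\rho_0)$ in
$\hat z\,\widehat\Omega$, substitute $\alpha_0\alpha$, $\beta\beta_0$,
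$\rho\rho_0$ for $\alpha$, $\beta$, $\rho$. By \eqref{pair}, the
coefficient equals $d_1d_2\,(w_Kz')(1)$, where
$z':=\alpha_0^{-1}z\,(\beta_0\rho_0)^{-1}\in\mathcal I$. This is zero,
because $w_K$ annihilates $S^\lambda_k$, and hence also
$\mathcal I=S^\lambda_k\cdot k[S_n]$. So $V$ is $\lambda$-exceptional,
of type $\{d_1,\dots,d_m\}$.

\subsection{From an exceptional object to a null sequence.}
Let $\ell>0$, and let $V$ be $\lambda$-exceptional of type $D$, with
$|D|\ge 2$. All dimensions in a symmetric tensor category over $k$ lie
in $\mathbb F_\ell$ \cite[Lemma 2.2]{eho}. By Lemma \ref{series} and
Proposition \ref{key}, the dimensions of all composition factors of $V$
can be ordered into a $\lambda$-null sequence $(d_1,\dots,d_m)$. We have
to remove its zero entries.

An entry $d_u$ with $u\ge 3$ can be deleted, as one sees by taking
$K_u=\emptyset$. Suppose that $d_2=0$. Choose $u\ge 3$ with $d_u\ne 0$,
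delete $d_2$, and move $d_u$ to the second place. Consider a linked
cover for the new sequence, with second set $H$ and common point $x$. By
\eqref{jucys},
$$\Omb_H(d_u)=d_u^{-1}(d_u+J_{x,H})\,\Omega_{H\setminus\{x\}}(d_u).$$
So the new element \eqref{w} is a left multiple of the old one for the
cover with $K_2=\{x\}$ and $K_u=H\setminus\{x\}$. Hence the new sequence
is $\lambda$-null. If $d_1=0$, the same argument applies with right
multiples, since the annihilator of $S^\lambda_k$ is a two-sided ideal.
This proves Theorem \ref{exact}. \qed

\subsection{The proof of Theorem \ref{powers}.}
Let $k$ be arbitrary, let $V$ be $\lambda$-exceptional of type $D$, and
order the dimensions of all its composition factors into a
$\lambda$-null sequence. After deleting entries, we may assume that this
sequence $(d_1,\dots,d_m)$ has $d_u\ne 0$ for all $u\ge 3$. It still
contains $\widetilde D$.

1) If $m>n$, take $K_1=K_2=\{1\}$, take $K_u=\{u-1\}$ for
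$3\le u\le n+1$, and let the other sets be empty. Then $w_K$ is a
nonzero scalar, which is impossible. So $|D|\le m\le n$.

2) Let $\lambda=(1^n)$, so that $S^\lambda_k$ is the sign
representation. On it, $\Omb_H(d)$ acts by $(d-1)\cdots(d-|H|+1)$, which
is nonzero for $1\le|H|\le\langle d\rangle$. If $d\ne 0$, then
$\Omega_H(d)$ acts by a nonzero scalar for
$0\le|H|\le\langle d\rangle$. If $\sum_u\langle d_u\rangle\ge n+1$,
there is a linked cover with $|K_u|\le\langle d_u\rangle$ for all $u$,
and $w_K$ does not act by zero. Hence
$$\sum_{d\in\widetilde D}\langle d\rangle\le
\sum_u\langle d_u\rangle\le n.$$
Conversely, if $\sum_{d\in\widetilde D}\langle d\rangle\le n$, apply
Lemma \ref{flag} to the pairs $(\langle d\rangle,0)$,
$d\in\widetilde D$.

For $\lambda=(n)$, the element $\Omb_H(d)$ acts by
$(d+1)\cdots(d+|H|-1)$, and the same argument applies with
$\langle -d\rangle$ and the pairs $(0,\langle -d\rangle)$. \qed

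\end{document}
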